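\documentclass[12pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Definition}[theorem]{Definition}
\newcommand{\E}{\textup{E}}
\newcommand{\pE}{\widetilde{\textup{E}}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Recovering Hidden Nearest Neighbor Graphs\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An unknown cyclic order on $n$ vertices defines a ring lattice, in which every vertex is joined to its $2k$ nearest neighbors. We observe an independent weight for each pair of vertices, drawn from $P$ on the edges of the lattice and from $Q$ elsewhere. The goal is to find the lattice. Let $\al$ be the R\'enyi divergence of order $1/2$ between $P$ and $Q$. Ding, Wu, Xu and Yang showed that for $2\le k\le n^{o(1)}$ the threshold for exact recovery is $\al=\frac12\log n$, and left open whether an efficient algorithm can reach it. We give such an algorithm, and we obtain two guarantees for it.
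\begin{itemize}
\item {\em Exact recovery.} For every $2\le k\le n/12$, the lattice is recovered in polynomial time whenever $\liminf 2\al/\log n>1$. For $k\ge3$ it is enough that $2\al-\log n\to\infty$. For polynomially large $k$, this improves even the known guarantee for exhaustive search.
\item {\em Recovery below the threshold.} If $\al\ge(1/k+\de)\log n$ for a constant $\de>0$, then the expected number of wrong pairs is $O(ne^{-2\al}\log n)+o(1)$. For Gaussian weights no estimator does better, up to logarithmic factors.
\end{itemize}
For large $k$, the approach follows in outline the work of Braverman and Mossel on noisy sorting: confine the uncertainty to small windows around the true order, and then optimize exactly within them.
\end{abstract}

\section{Introduction}

We study how to reconstruct a cyclic order from noisy evidence about which items are close to each other. One example comes from genome assembly. Fragments that are near each other on a chromosome produce more contacts than distant ones, and the order of the fragments has to be read from the contact counts. Another comes from social networks. In the small-world model of Watts and Strogatz~\cite{WS}, strong local ties are mixed with random distant ones, and one would like to tell them apart.

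In both cases the likelihood has to be maximized over all cyclic orders. Already when each item has only two neighbors this is the traveling salesman problem. Does an efficient method need better data than exhaustive search does?

\subsection{The hidden nearest neighbor model}

For a Hamilton cycle $x$ on $n$ vertices, let $H(x)$ be the set of pairs at distance at most $k$ along $x$. The following model is due to Ding, Wu, Xu and Yang~\cite{DWXY}.

\begin{Definition}
In the {\em hidden $2k$-nearest neighbor model} there is an unknown Hamilton cycle $x^*$, with $H^*=H(x^*)$. Every pair of vertices has an independent weight, with law $P$ if the pair is in $H^*$ and law $Q$ otherwise. An estimator $\widehat H$ achieves {\em exact recovery} if $\Pr[\widehat H=H^*]\to1$, and {\em almost exact recovery} if $\E|\widehat H\sd H^*|=o(nk)$.
\end{Definition}

The parameters $k,P,Q$ are known and may depend on $n$. Logarithms are natural. We write $L_e$ for the value of $\log(dP/dQ)$ at the weight of the pair $e$, and we assume that it can be evaluated. The strength of the signal is measured by
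\[
\al=-2\log\int\sqrt{dP\,dQ}.
\]
In the {\em Gaussian model}, $P=N(\mu,1)$ and $Q=N(0,1)$, so $\al=\mu^2/4$.

\subsubsection{Related Models and Results}

For $k=1$, Bagaria, Ding, Tse, Wu and Xu~\cite{BDTWX} showed that the threshold for exact recovery is $\al=\log n$, and that a linear program with only degree constraints attains it.

For $k\ge2$ the threshold drops by a factor of two. It is shown in~\cite{DWXY} that maximum likelihood achieves exact recovery if $2\al-\log n-C\log k\to\infty$, for an absolute constant $C$. It is also shown there that $\liminf2\al/\log n\ge1$ is necessary under a mild assumption on $P$ and $Q$. The two conditions match when $k=n^{o(1)}$. For $k=o(\log n/\log\log n)$, the same paper places the threshold for almost exact recovery at $kD(P\|Q)=\log n$, where $D$ is the Kullback--Leibler divergence, again under a regularity assumption.

These results concern an exponential time estimator. Apart from special cases, the efficient methods discussed in~\cite{DWXY} need at least twice as much signal for exact recovery: $\mu^2$ of about $4\log n$ or more in the Gaussian model, against the threshold $2\log n$. Closing this gap was left as an open problem, and to our knowledge it has remained open.

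Reconstruction of small-world graphs was studied earlier by Cai, Liang and Rakhlin~\cite{CLR}. For wide rings with much weaker signals, Mao, Wein and Zhang~\cite{MWZ} give evidence that recovery is computationally hard in some regimes where it is statistically possible.

\subsection{Main Results}

\subsubsection{Exact Recovery}

Our main result is that exact recovery has no computational gap.

\begin{theorem}\label{thm:exact}
Let $2\le k\le n/12$, and let $P,Q$ be arbitrary. Exact recovery is achieved in polynomial time if
\begin{enumerate}
\item[(a)] $k\ge3$ and $2\al-\log n\to\infty$, or
\item[(b)] $k=2$ and $\liminf2\al/\log n>1$.
\end{enumerate}
\end{theorem}

The degree of the polynomial is an absolute constant in (a), and depends on the margin in (b). It is large, and we have not tried to reduce it.

As an example, take the small-world model with rewiring probability $\epsilon$. Here $Q$ and $P$ are Bernoulli, with means $p=2\epsilon k/(n-1)$ and $1-\epsilon+p$. Then $e^{-\al}\le4\epsilon$, so for $k\ge3$ the ring is recovered exactly whenever $\epsilon=o(n^{-1/2})$.

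\subsubsection{Recovery Below the Threshold}

Theorem~\ref{thm:exact} is a consequence of the following bound, which also applies when some errors are unavoidable.

\begin{theorem}\label{thm:main}
For every $0<\de\le1/2$ there are a constant $C$ and a deterministic algorithm running in time $O(n^C)$ with the following property. If $2\le k\le n/12$ and $\al\ge(1/k+\de)\log n$, then its output satisfies
\[
\Pr[\widehat H\ne H^*]\le C\bigl(ne^{-2\al}+n^{-\de}\bigr),
\qquad
\E|\widehat H\sd H^*|\le C\bigl(ne^{-2\al}+n^{-\de}\bigr)\log n .
\]
\end{theorem}

Part (a) of Theorem~\ref{thm:exact} follows with $\de=1/6$, and part (b) with $\de$ small enough. The next statement shows that the term $ne^{-2\al}$ has the right exponent. It uses the same exchanges of adjacent vertices as the converse in~\cite{DWXY}.

\begin{proposition}\label{prop:lower}
Consider the Gaussian model with $2\le k\le n/12$ and a uniformly random $x^*$. Let $\theta=\Pr[N(0,1)>\mu]$. Every estimator satisfies
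\[
\E|\widehat H\sd H^*|\ge 2n\theta/7,\qquad \Pr[\widehat H=H^*]\le e^{-n\theta/7}.
\]
\end{proposition}

For $\mu\ge1$, the quantity $\theta$ has order $e^{-2\al}/\mu$. So in the Gaussian model the statistical and computational thresholds for exact recovery are both $\mu^2=2\log n$, over the whole range of $k$.

\subsubsection{Almost Exact Recovery}

For fixed $k$, the second threshold of~\cite{DWXY} can also be reached efficiently.

\begin{theorem}\label{thm:almost}
Fix $k\ge2$ and $\de>0$. If $L_e\ge(1/k+\de)\log n$ with probability tending to one under $P$, then almost exact recovery is achieved in polynomial time.
\end{theorem}

The hypothesis holds for some $\de$ if $\liminf kD(P\|Q)/\log n>1$ and $L_e/D(P\|Q)\to1$ in probability under $P$. This covers the Gaussian model. We do not settle the complexity of almost exact recovery for unbounded $k$.

\subsection{Techniques}

Braverman and Mossel~\cite{BM} solve an NP-hard ranking problem exactly on noisy planted instances. They show that one large displacement forces many others, which together are too costly. Hence every item of an optimal order lies in a small window around its true position, and the remaining problem is tractable. For large $k$ we follow this plan in outline, localizing first and then optimizing exactly. For bounded $k$ we use a linear program.

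\subsubsection{Wide Rings}

When $k$ exceeds a large constant, we determine the distance between any two nearby vertices up to an additive constant. Only the pairs at distance $k\pm O(1)$ are then in doubt. The dynamic program of~\cite{BM} does not apply to them, since they tie each position to positions $k$ steps away. Instead we solve a matching problem. The degree constraints alone lose a factor of two in general, but they lose nothing once the doubtful pairs form a graph of bounded degree.

\subsubsection{Narrow Rings}

When $k$ is bounded, noise can cut the ring and can create convincing bridges between distant parts of it. We therefore do not look for an approximate order first. We arrange the disagreements between an arbitrary cycle and $x^*$ into circuits, and show that every long stretch of a circuit is costly. The comparison then involves only windows of bounded length, so a fixed level of the Sherali--Adams hierarchy~\cite{SA} can carry it out.

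Counting alternating circuits is the method of~\cite{BDTWX}. The fact that wrong pairs do not occur alone when $k\ge2$ is the insight behind the threshold of~\cite{DWXY}. Certifying a linear program by averaging over bounded pieces of a deviation is familiar from the decoding of error-correcting codes~\cite{ADS}. What we add is a circuit structure and a system of charges for which this averaging loses nothing in the threshold.

\subsection{Distances and scores}

In the analysis we label the vertices by $\mathbb Z_n$ in the order of $x^*$. The cyclic distance is $\rho(u,v)$, and $J(v)=\{u:\rho(u,v)\le k\}$ is the {\em window} of $v$. Pairs in $H^*$ are {\em true}, and the others are {\em false}. Except in Section~\ref{sec:almost} and Section~\ref{sec:lower}, the hypotheses of Theorem~\ref{thm:main} are in force. Implied constants depend only on $\de$, and $n$ is large.

Put $t=\min(\al,\log n)$ and $q=e^{-t}$. Then
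\begin{equation}\label{eq:q}
q\le n^{-1/k-\de},\qquad nq^2\le ne^{-2\al}+n^{-1}.
\end{equation}
The {\em score} $\ell_e$ of a pair is $L_e$ truncated to $[-t,t]$. Its {\em cost} is $d_e=t-\ell_e\in[0,2t]$.

\begin{claim}\label{cl:moments}
A true pair satisfies $\E e^{-\ell_e/2}\le2\sqrt q$ and $\E e^{d_e/2}\le2$. A false pair satisfies $\E e^{\ell_e/2}\le2\sqrt q$ and $\E e^{-d_e/2}\le2q$.
\end{claim}

\begin{proof}
Both $\E_Pe^{-L_e/2}$ and $\E_Qe^{L_e/2}$ are at most $e^{-\al/2}\le\sqrt q$. Moreover $e^{\pm\ell_e/2}\le e^{\pm L_e/2}+\sqrt q$. The bounds on costs are restatements of the bounds on scores.
\end{proof}

Rounding the costs down to integers changes only the constants in this claim, so numerical precision plays no role. We set $s=20\lceil20/\de\rceil$, and call the ring {\em wide} if $k>50s$ and {\em narrow} otherwise.

\section{Completing an almost known ring}\label{sec:complete}

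This section shows how to finish once only the pairs near the boundaries of the windows are in doubt.

\begin{lemma}\label{lem:complete}
Let $w$ be a constant. Suppose that some pairs have been declared true and some false, by a rule that may depend on the weights. There is a polynomial time procedure that classifies the remaining pairs, and a nonnegative integer random variable $Y$ with $\E Y=O_w(nq^2)$, such that the following holds. If all declarations are correct and every undeclared pair $uv$ has $|\rho(u,v)-k|\le w$, then at most $Y$ pairs are misclassified.
\end{lemma}

\begin{proof}
Among the $2k$-regular graphs that respect the declarations, output one with the largest total score. This is a weighted $b$-matching problem, which is solvable in polynomial time~\cite{Sch}.

Under the hypothesis, $H^*$ is feasible. The set $\widehat H\sd H^*$ lies in
\[
U=\{uv:|\rho(u,v)-k|\le w\},
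\]
which does not depend on the weights and has maximum degree at most $4w+2$. Since both graphs are $2k$-regular, $\widehat H\sd H^*$ splits into edge-disjoint closed trails that alternate between true and false pairs. Each trail has $j\ge2$ pairs of each kind. Its false pairs have total score at least that of its true pairs, since otherwise exchanging them would improve $\widehat H$.

Let $Y$ be the total length of all alternating closed trails in $U$ with this property. By Claim~\ref{cl:moments} and Markov's inequality, a fixed trail has it with probability at most $(2\sqrt q)^{2j}$. As $q\le n^{-\de}$,
\[
\E Y\le\sum_{j\ge2}2j\cdot n(4w+2)^{2j}(4q)^j=O_w(nq^2).\qedhere
\]
\end{proof}

\section{Wide rings}

Assume that $k>50s$. Let $G$ be the graph of pairs with $L_e>0$, and let $N(v)$ consist of $v$ and its neighbors in $G$. A pair is {\em flipped} if it lies in $G\sd H^*$. By Markov's inequality, each pair is flipped with probability at most $e^{-\al/2}\le n^{-\de/2}$, and these events are independent.

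\begin{lemma}\label{lem:flips}
Except with probability $O(n^{-7})$, the following statements hold.
\begin{enumerate}
\item[(a)] For every vertex $v$ and every arc $I$ of $x^*$, at most $s/20+|I|/100$ pairs between $v$ and $I$ are flipped.
\item[(b)] For every set $S$ of $s$ vertices, at most $2s$ vertices have more than $s/10$ flipped pairs with $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $\de s\ge400$. With $m=s/20+|I|/100$, the probability of more than $m$ flips between $v$ and $I$ is at most
\[
\bigl(e|I|n^{-\de/2}/m\bigr)^m\le\bigl(100e\,n^{-\de/2}\bigr)^{s/20}=O(n^{-10}).
\]
There are at most $n^3$ choices of $v$ and $I$, which gives (a).

A vertex outside $S$ has more than $s/10$ flips with $S$ with probability at most $2^sn^{-20}$. These events are independent for distinct vertices outside $S$. So the probability that some $S$ has $s$ such vertices is at most $n^{2s}(2^sn^{-20})^s$. Adding the vertices of $S$ itself gives (b).
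\end{proof}

For the rest of the section we assume (a) and (b). For each set $S$ of $s$ vertices, the algorithm computes
\[
A(S)=\{u:|N(u)\cap S|\ge0.8s\}.
\]
It {\em accepts} $A(S)$ if $|A(S)|\ge2k+1-s$. We first show that the accepted sets are the windows, up to a bounded number of vertices.

\begin{lemma}\label{lem:windows}
Every accepted set $A$ satisfies $|A\sd J(p)|\le5s$ for some vertex $p$. Conversely, for every $v$ there is an accepted set $A$ with $|A\sd J(v)|\le4s$.
\end{lemma}

\begin{proof}
Fix any $S$. By (b), all but $2s$ of the vertices $u\in A(S)$ satisfy $|J(u)\cap S|\ge0.7s$. Any two of these have intersecting windows, so they are at distance at most $2k$. Since $n>6k$, they all lie in one arc $J(p)$ of $2k+1$ vertices. Thus $|A(S)\setminus J(p)|\le2s$. If $A(S)$ is accepted, it follows that $|J(p)\setminus A(S)|\le3s$.

Now take $S=\{v-s/2+1,\ldots,v+s/2\}$. All but at most $s$ of the vertices $u\in J(v)$ have $S\subset J(u)$, and by (a) these belong to $A(S)$. So $A(S)$ is accepted and misses at most $s$ vertices of $J(v)$. By the first paragraph $|A(S)|\le2k+1+2s$, so at most $3s$ of its vertices lie outside $J(v)$.
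\end{proof}

Next, each vertex $v$ selects an accepted set $A_v$ that maximizes $|N(v)\cap A_v|$. Define
\[
\widehat\rho(u,v)=\tfrac12|A_u\sd A_v|.
\]

\begin{lemma}\label{lem:distance}
For all $u,v$ we have $\bigl|\widehat\rho(u,v)-\min(\rho(u,v),2k+1)\bigr|\le25s$.
\end{lemma}

\begin{proof}
Choose $p$ with $|A_v\sd J(p)|\le5s$. By Lemma~\ref{lem:windows} and the choice of $A_v$,
\[
|N(v)\cap J(v)|-|N(v)\cap J(p)|\le9s.
\]
The sets $J(v)\setminus J(p)$ and $J(p)\setminus J(v)$ are arcs of the same size $m$. Apart from flips, $v$ is adjacent to all of the first and to none of the second. By (a), the left side above is at least $m-2(s/20+m/100)$. Hence $m\le10s$, and $|A_v\sd J(v)|\le5s+2m\le25s$. The lemma follows, because $|J(u)\sd J(v)|=2\min(\rho(u,v),2k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for wide rings]
Declare $uv$ true if $\widehat\rho(u,v)\le k-25s$, and false if $\widehat\rho(u,v)>k+25s$. By Lemma~\ref{lem:distance} these declarations are correct. Since $k>50s$, every undeclared pair has $|\rho(u,v)-k|\le50s$. Apply Lemma~\ref{lem:complete} with $w=50s$. If any step cannot be carried out, output the empty graph.

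The running time is $n^{s+O(1)}$. The failure probability is at most $\E Y+O(n^{-7})$, and the expected number of errors is at most $\E Y+O(n^{-5})$. Both bounds of the theorem follow from~\eqref{eq:q}.
\end{proof}

\section{Narrow rings}

Now $k\le50s$ is bounded. Set
\[
\la=\frac{\de\log n}{9k},
\]
and let $R$ be the smallest odd integer that is at least $18k(k+3)/\de$.

\subsection{The discrepancy between the true cycle and other cycles}

\subsubsection{Circuits and charges}

Let $x$ be any Hamilton cycle. We call the edges of a Hamilton cycle {\em links}. A pair in $H(x)$ {\em spans} the at most $k$ links on the short path of $x$ between its ends, and similarly for $x^*$.

A link is {\em settled} if it lies on a path with $2k$ vertices that is common to $x$ and $x^*$. Unless $x=x^*$, the settled links form disjoint paths, each with at least $2k$ vertices. We call these paths {\em runs}. An {\em $x$-item} is an unsettled link of $x$, and a {\em true item} is an unsettled link of $x^*$. An unsettled link of both cycles gives two items.

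Every vertex meets equally many items of the two kinds: none in the interior of a run, one at the end of a run, and two otherwise. At the end of a run, join the $x$-item to the true item. At a vertex outside the runs, join the two $x$-items to each other and the two true items to each other. This arranges the items into cyclic sequences, which we call {\em circuits}.

If there are no runs, the circuits are $x$ and $x^*$. Otherwise each circuit alternates between {\em connectors}, which are paths of $x$-items, and {\em gaps}, which are paths of true items. Each connector and each gap joins two ends of runs.

We distribute charges to the items as follows.
\begin{enumerate}
\item[(i)] A pair $e\in H(x)$ that spans some $x$-item divides $d_e$ equally among the $x$-items it spans.
\item[(ii)] A pair $e\in H^*$ that spans some true item divides $-d_e$ equally among the true items it spans.
\item[(iii)] Every vertex gives $-\la/2$ to each $x$-item that it meets and $+\la/2$ to each true item that it meets.
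\end{enumerate}
Let $g(i)$ be the total received by item $i$. Note that $|g(i)|=O(\log n)$.

A pair of $H(x)$ spans no $x$-item exactly when its ends are joined by at most $k$ settled links, and the same holds for $H^*$ and true items. Hence
\begin{equation}\label{eq:balance}
\text{a pair $e$ gives out } d_e\bigl(1_{e\in H(x)}-1_{e\in H^*}\bigr)\text{ in total, and a vertex gives out }0.
\end{equation}
The purpose of rule (iii) is to let long connectors, which contain many false pairs, pay for long gaps.

The {\em segment} of an item is its whole circuit if that circuit has at most $R$ items. We then call the segment {\em closed}. Otherwise it consists of the $R$ consecutive items centered at the given one, and we call it {\em open}. Our aim is to show that segments rarely have small total charge.

\subsubsection{The structure of a segment}

The $x$-items of a segment form maximal consecutive paths. Wherever such a path stops at the end of a run, extend it by the next $k-1$ vertices of that run. We call the resulting paths {\em pieces}. A piece is {\em complete} if it was extended at both ends. All pieces of a closed segment are complete, and an open segment has at most two incomplete pieces.

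The {\em pattern} of a segment is its sequence of items together with its pieces. We use the following quantities, all determined by the pattern.
\begin{itemize}
\item $a$ and $b$ are the numbers of $x$-items and true items.
\item $F$ is the set of false pairs at distance at most $k$ along a piece, and $\be=|F|$. Distinct pieces contribute distinct pairs, since every such pair spans an $x$-item of its piece.
\item $F^*$ is the set of true pairs that span a true item of the segment. Its size is at most $k^2b$.
\item $c$ is the number of {\em clusters}. These are the connected components of the vertex set of the pattern, where $u$ and $v$ are joined if $\rho(u,v)\le k$.
\end{itemize}
Each pair of $F$ gives its entire cost to the segment, and costs are nonnegative. So the total charge of the segment is at least
\begin{equation}\label{eq:gamma}
\gamma=\sum_{e\in F}d_e-\sum_{e\in F^*}d_e+\la(b-a).
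\end{equation}
The next two lemmas bound $a$ and $c$ in terms of $\be$.

\begin{lemma}\label{lem:length}
Every complete piece contributes at least two pairs to $F$. A closed pattern has $a\le6k\be$, and an open pattern has $a\le6k\be+8k$.
\end{lemma}

\begin{proof}
Consider the first end of a complete piece. Reflecting $\mathbb Z_n$ if necessary, the run there finishes with $z-2k+1,\ldots,z$, and the piece begins with $z-k+1,\ldots,z,y$. The vertex $y$ is not one of these $2k$ vertices of the run. Also $y\ne z+1$, since the link $zy$ is unsettled. So $y\notin J(z-k+1)$, and the pair $\{z-k+1,y\}$ belongs to $F$. The other end gives a pair in the same way. The two pairs are distinct, because each contains an extreme vertex of the piece, and the extreme vertices are at distance at least $2k-1>k$ along it.

Now take any piece, and suppose that it contributes $\be'$ pairs. Call a vertex {\em inner} if it is at least $k$ steps from both extremes of the piece. If an inner vertex $u$ lies in none of the $\be'$ pairs, then $J(u)$ consists exactly of the vertices within $k$ steps of $u$ along the piece. Two consecutive inner vertices of this kind have windows that share $2k$ vertices, so they are consecutive on $x^*$ too.

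There cannot be $2k$ consecutive inner vertices of this kind. The links between them would be settled, whereas links between inner vertices are items. At most $2\be'$ inner vertices are not of this kind. The piece therefore has at most
\[
2k+2\be'+(2\be'+1)(2k-1)\le4k\be'+4k
\]
vertices. For a complete piece this is at most $6k\be'$, since $\be'\ge2$. Summing over the pieces gives both bounds.
\end{proof}

\begin{lemma}\label{lem:clusters}
\begin{enumerate}
\item[(a)] An open pattern has $\be\ge k(c-k-1)$.
\item[(b)] A closed pattern with $c\ge2$ has $\be\ge kc$.
\item[(c)] A closed pattern with $c=1$ and $\be=2$ has $a\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any pair whose ends lie in different clusters is false. True items do not change the cluster, and an extension lies in the cluster of the run end to which it is attached.

(a) Traverse the segment from one end. Consider a cluster that contains none of the first $k+1$ vertices visited. We enter it for the first time along an $x$-item. The vertex at which we enter has $k$ predecessors on its piece, all in clusters met earlier. This gives $k$ pairs of $F$, and different clusters give different pairs.

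(b) Fix a cluster, and color the vertices according to whether they belong to it. Every piece begins with $k$ vertices of one color and ends with $k$ vertices of one color.

In a piece that has both colors, the first vertex whose color differs from the initial one forms bichromatic pairs with its $k$ predecessors. If the two ends of the piece have the same color, the last vertex of the other color gives $k$ further pairs with its successors. The number of pieces whose ends have different colors is even, since the circuit is closed and gaps are monochromatic. As $c\ge2$, some piece has both colors. In every case, at least $2k$ pairs of $F$ leave the cluster. Each pair leaves at most two clusters, so $\be\ge kc$.

(c) By Lemma~\ref{lem:length} the circuit has one connector and one gap. Let $W$ be the arc formed by the gap and the two extensions. It contains $k$ run vertices on each side, and the next $k$ vertices on each side also belong to runs. An interior vertex of the connector is not in a run. So it either lies in the interior of the gap or is at distance more than $k$ from $W$. Vertices of the second type would form another cluster. Hence there are none, and $a\le b$.
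\end{proof}

\subsubsection{Segments of small charge}

Consider all patterns that arise from any Hamilton cycle $x$. This collection does not depend on the weights. Call a pattern {\em bad} if $\gamma<1$, and let $Z$ be the number of bad patterns.

\begin{lemma}\label{lem:bad}
$\E Z=O(nq^2+n^{-\de})$.
\end{lemma}

\begin{proof}
The sets $F$ and $F^*$ are disjoint. By Claim~\ref{cl:moments}, a fixed pattern is bad with probability at most
\[
e^{1/2}\,\E e^{-\gamma/2}\le e^{1/2}(2q)^\be\,2^{k^2b}e^{\la(a-b)/2}=O\bigl(q^\be e^{\la(a-b)/2}\bigr).
\]
A pattern has a bounded number of vertices. It is specified by one vertex from each cluster and a bounded amount of further information. So there are $O(n^c)$ patterns with given $a,b,\be,c$, and these parameters take a bounded number of values. It remains to bound
\[
\Psi=n^cq^\be e^{\la(a-b)/2}
\]
in each case. We use~\eqref{eq:q} throughout.

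For an open pattern, Lemma~\ref{lem:clusters}(a) gives $n^cq^\be\le n^{k+1-\de\be}$, and Lemma~\ref{lem:length} gives $e^{\la a}\le n^{\de\be+\de}$. Since $a+b=R$,
\[
\Psi\le n^{k+1+\de}e^{-\la R/2}\le n^{-1}.
\]

For a closed pattern, Lemma~\ref{lem:length} gives $\be\ge2$ and $e^{\la a/2}\le n^{\de\be/3}$. There are three cases.
\begin{itemize}
\item If $c\ge2$, then $\be\ge kc$, so $\Psi\le n^{-\de\be}n^{\de\be/3}\le n^{-\de}$.
\item If $c=1$ and $\be\ge3$, then $\be-2\ge\be/3$, so $\Psi\le nq^2\cdot q^{\be/3}n^{\de\be/3}\le nq^2$.
\item If $c=1$ and $\be=2$, then $a\le b$, so $\Psi\le nq^2$.\qedhere
\end{itemize}
\end{proof}

\subsection{The algorithm}

A {\em query} at a vertex returns its two neighbors on $x$. Let $T$ be a constant, to be fixed below. Our linear program has a probability distribution $\nu_S$ for every set $S$ of at most $T$ vertices. It is a distribution on the lists of answers at $S$ that occur for some Hamilton cycle. The constraints say that $\nu_{S'}$ is the marginal of $\nu_S$ whenever $S'\subset S$.

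For large $n$, a list occurs precisely when its answers are consistent and its links form disjoint paths. The program can therefore be written down and solved in time $n^{O(T)}$.

Call a function of $x$ {\em local} if it is computed by a decision tree with at most $T/2$ queries. Give each leaf of the tree the probability that $\nu_S$ assigns to its answers, where $S$ is the set queried on the way to it. By the marginal constraints, these probabilities sum to one. Write $\pE$ for the resulting average.

Running two trees one after the other shows that $\pE$ does not depend on the tree used, and that it preserves inequalities that hold for all Hamilton cycles. It is also linear on functions computed by a common tree. This gives the following rule for moving charges.

\begin{claim}\label{cl:transport}
Let $(\phi_{ij})$ be a finite array of functions of $x$. Suppose that each row, and each column, is a local vector-valued function. Then
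\[
\sum_i\pE\Bigl[\sum_j\phi_{ij}\Bigr]=\sum_j\pE\Bigl[\sum_i\phi_{ij}\Bigr].
\]
\end{claim}

\begin{proof}
Both sides equal $\sum_{i,j}\pE\phi_{ij}$.
\end{proof}

For a pair $e$, let $y_e=\pE1_{e\in H(x)}$, which is a linear function of the variables. The algorithm minimizes $\sum_ed_ey_e$ and outputs
\[
\widehat H=\{e:y_e>1/2\}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main} for narrow rings]
Let $i$ range over all possible items, that is, over pairs of vertices with a type. Let $W(i)$ indicate that $i$ is an item for $x$. If it is, let $f(i)$ be the average of $g$ over its segment. If it is not, put $f(i)=g(i)=0$.

The decision trees in this analysis may depend on $x^*$ and on the weights. With this knowledge, $O(k)$ queries decide whether a link is settled. They also determine all charges given by one pair or vertex, or received by one item. A segment and its charges are found with $O(kR)$ queries. We fix $T=O(kR)$ so that all the functions below are local.

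The cycle $x^*$ gives a feasible point of the program. Applying Claim~\ref{cl:transport} to the charges and using~\eqref{eq:balance}, we see that the optimum satisfies
\[
0\ge\sum_ed_e\bigl(y_e-1_{e\in H^*}\bigr)=\sum_i\pE g(i).
\]
An item $j$ lies in the segment of $i$ if and only if $i$ lies in the segment of $j$, and then the two segments have the same size. So each item may divide its charge equally among the items of its segment, and item $i$ then receives $f(i)$. A second application of Claim~\ref{cl:transport} gives
\begin{equation}\label{eq:opt}
\sum_i\pE f(i)=\sum_i\pE g(i)\le0.
\end{equation}

If $i$ occurs in no bad pattern, then~\eqref{eq:gamma} gives $f(i)\ge W(i)/R$ for every $x$. At most $RZ$ indices $i$ occur in bad patterns, and for these $f(i)\ge W(i)/R-O(\log n)$. Together with~\eqref{eq:opt}, this yields
\[
\sum_i\pE W(i)=O(Z\log n).
\]

Finally, every pair in $H(x)\sd H^*$ spans an item of the corresponding type, and every item is spanned by at most $k^2$ pairs. Let each such pair divide one unit among the items it spans. Claim~\ref{cl:transport} now gives
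\[
|\widehat H\sd H^*|\le2\sum_e\bigl|y_e-1_{e\in H^*}\bigr|\le2k^2\sum_i\pE W(i)=O(Z\log n).
\]
In particular, $\widehat H=H^*$ whenever $Z=0$. Lemma~\ref{lem:bad} and~\eqref{eq:q} give both bounds. This completes the proof of Theorem~\ref{thm:main}, and with it that of Theorem~\ref{thm:exact}.
\end{proof}

\subsection{Almost exact recovery}\label{sec:almost}

If $o(n)$ errors are allowed, there is no need to repair the places where noise cuts the ring. A simpler form of the cluster count is then enough.

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Let $G$ be the graph of pairs with $L_e\ge(1/k+\de)\log n$. A true pair is in $G$ with probability $1-o(1)$. Since $\E_Qe^{L_e}\le1$, a false pair is in $G$ with probability at most $p=n^{-1/k-\de}$.

Set $r=k\lceil(k+1)/\de\rceil+k+1$. A {\em strip} is a sequence of $r$ distinct vertices, and its pairs are those at distance at most $k$ in the sequence. The algorithm examines all strips. It outputs the pairs of every strip whose pairs all lie in $G$. Each true pair belongs to a strip of $r$ consecutive vertices of $x^*$, so it is output with probability $1-o(1)$.

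Define the clusters of a strip as before. The expected number of strips in $G$ with $c$ clusters and $\be\ge1$ false pairs is $O(n^cp^\be)$. We distinguish two types.

Suppose first that some $k$ consecutive vertices of the strip lie in one cluster. Reveal the strip outward from them, first to the right and then to the left. The first vertex of each new cluster forms $k$ false pairs with vertices already revealed. Hence $\be\ge k(c-1)$, and $n^cp^\be\le n^{1-\de\be}=o(n)$.

Otherwise, every $k$ consecutive vertices contain a false pair, so $\be\ge\lfloor r/k\rfloor\ge(k+1)/\de$. Revealing the strip from left to right gives $\be\ge k(c-k)$. Hence $n^cp^\be\le n^{k-\de\be}=o(1)$.

Each strip contributes a bounded number of pairs, so the expected number of false pairs in the output is $o(n)$.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
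Start with any cycle, labeled by $\mathbb Z_n$. Exchanging the vertices $i$ and $i+1$ removes the pairs $\{i-k,i\}$ and $\{i+1,i+k+1\}$ from the lattice, and adds $\{i-k,i+1\}$ and $\{i,i+k+1\}$.

Say that $i$ and $j$ conflict if $j-i\in\{\pm1,\pm k,\pm(k+1)\}$. Each index conflicts with six others, so there is a conflict-free set of $m\ge n/7$ indices. The corresponding exchanges act independently, on disjoint sets of four pairs.

Generate $x^*$ by choosing the starting cycle uniformly and then making each of these $m$ exchanges with probability $1/2$. The result is uniform. Reveal the starting cycle to the estimator, which can only help it.

What remains is $m$ independent tests, each between two equally likely Gaussian vectors with identity covariance and means at distance $2\mu$. The smallest possible error probability in each test is $\theta$. Hence all the tests are answered correctly with probability at most $(1-\theta)^m\le e^{-n\theta/7}$.

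Given $\widehat H$, answer each test with the alternative that is closer to $\widehat H$ on its four pairs. A wrong answer means that $\widehat H$ errs on at least two of them. Therefore $\E|\widehat H\sd H^*|\ge2m\theta\ge2n\theta/7$.
\end{proof}

\begin{thebibliography}{BDT$^+$20}

\bibitem[ADS09]{ADS}
S.~Arora, C.~Daskalakis, and D.~Steurer.
\newblock Message passing algorithms and improved LP decoding.
\newblock In {\em Proceedings of the 41st STOC}, 2009.

\bibitem[BDT$^+$20]{BDTWX}
V.~Bagaria, J.~Ding, D.~Tse, Y.~Wu, and J.~Xu.
\newblock Hidden Hamiltonian cycle recovery via linear programming.
\newblock {\em Operations Research}, 68(1):53--70, 2020.

\bibitem[BM09]{BM}
M.~Braverman and E.~Mossel.
\newblock Sorting from noisy information.
\newblock arXiv preprint, October 2009.

\bibitem[CLR17]{CLR}
T.~T. Cai, T.~Liang, and A.~Rakhlin.
\newblock On detection and structural reconstruction of small-world random networks.
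\newblock {\em IEEE Transactions on Network Science and Engineering}, 4(3), 2017.

\bibitem[DWXY21]{DWXY}
J.~Ding, Y.~Wu, J.~Xu, and D.~Yang.
\newblock Consistent recovery threshold of hidden nearest neighbor graphs.
\newblock {\em IEEE Transactions on Information Theory}, 67(8), 2021. Preliminary version in COLT 2020.

\bibitem[MWZ23]{MWZ}
C.~Mao, A.~S. Wein, and S.~Zhang.
\newblock Detection-recovery gap for planted dense cycles.
\newblock In {\em Proceedings of the 36th COLT}, 2023.

\bibitem[SA90]{SA}
H.~D. Sherali and W.~P. Adams.
\newblock A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems.
\newblock {\em SIAM Journal on Discrete Mathematics}, 3(3):411--430, 1990.

\bibitem[Sch03]{Sch}
A.~Schrijver.
\newblock {\em Combinatorial Optimization: Polyhedra and Efficiency}, Chapter 33.
\newblock Springer, 2003.

\bibitem[WS98]{WS}
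D.~J. Watts and S.~H. Strogatz.
\newblock Collective dynamics of `small-world' networks.
\newblock {\em Nature}, 393:440--442, 1998.

\end{thebibliography}

\end{document}
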